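\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Extremely amenable stabilizers]{Extremely amenable stabilizers in universal minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two structure theorems for universal minimal flows that need not be metrizable. The first says that for every closed subgroup $G$ of $S_\infty$, a generic point of the universal minimal flow $\M(G)$ has extremely amenable stabilizer and a generic point of the Furstenberg boundary has amenable stabilizer. The same holds for every Polish group whose metrizable minimal flows have orbits generically classifiable by countable structures, in particular for locally compact Polish groups. It fails for Polish groups in general.

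The second says that an arbitrary Polish group $G$ has a closed extremely amenable subgroup with uniformly locally precompact quotient if and only if some nonempty open subset of $\M(G)$ embeds in $\beta\N\times[0,1]^\N$. This extends the theorem of Ben Yaacov, Melleray, and Tsankov on metrizable universal minimal flows to a class containing all locally compact Polish groups and the homeomorphism group of the universal Knaster continuum.
\end{abstract}

\maketitle

\section{Introduction}

A topological group is \emph{extremely amenable} if each of its continuous actions on a nonempty compact Hausdorff space fixes a point. The usual way to compute the universal minimal flow $\M(G)$ of a Polish group $G$ is to find a suitable extremely amenable subgroup. When $\M(G)$ is metrizable such a subgroup always exists: it is the stabilizer of a generic point \cite{bymt,mnt,zucker}. Iyer \cite{iyer} showed that the homeomorphism group of the universal Knaster continuum $K$ has a non-metrizable universal minimal flow which is nevertheless governed by an extremely amenable subgroup, and she drew attention to the analogy with the metrizable case. We show that general theorems lie behind this analogy. The main one is the following.

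\begin{thm}\label{thmA}
Let $G$ be a closed subgroup of $S_\infty$, a locally compact Polish group, or more generally any orbit-classifiable Polish group.
\begin{enumerate}[(i)]
\item The stabilizer of a generic point of $\M(G)$ is extremely amenable.
\item The stabilizer of a generic point of the Furstenberg boundary of $G$ is amenable.
\end{enumerate}
\end{thm}

A property is \emph{generic} if it holds on a comeager set. We call $G$ \emph{orbit-classifiable} if for every metrizable minimal $G$-flow $X$ there are a comeager Borel set $X_0\subseteq X$ and a Borel map $\theta$ from $X_0$ to a Polish $S_\infty$-space such that
\begin{equation}\label{eqclass}
x'\in Gx\iff \theta(x')\in S_\infty\,\theta(x)\qquad (x,x'\in X_0).
\end{equation}
Closed subgroups of $S_\infty$ have this property by \cite{bk}. These include the automorphism groups of all Fra\"iss\'e limits and all projective Fra\"iss\'e limits. Locally compact Polish groups have it by \cite{kechris92}. So does any group all of whose minimal flows have a comeager orbit, and so does $\Homeo(K)$, which acts on its minimal flows through a countable discrete quotient. Some hypothesis is needed: we give a Polish group for which every stabilizer in $\M(G)$ has order two (Proposition \ref{propexample}).

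The stabilizers in Theorem \ref{thmA} may be small, or even trivial. Our second theorem says exactly when there is an extremely amenable subgroup that is large in the following sense. The quotient $G/H$ is \emph{uniformly locally precompact} if there is a neighborhood $U$ of the identity such that for every neighborhood $V$ of the identity there is $N\in\N$ for which each set $UgH$ is covered by $N$ sets of the form $Vg'H$.

\begin{thm}\label{thmB}
For any Polish group $G$, the following are equivalent:
\begin{enumerate}
\item some nonempty open subset of $\M(G)$ embeds topologically in $\beta\N\times[0,1]^\N$;
\item every point of $\M(G)$ has a neighborhood that embeds in $\beta\N\times[0,1]^\N$;
\item $G$ has a closed extremely amenable subgroup $H$ such that $G/H$ is uniformly locally precompact.
\end{enumerate}
When these hold, one may take for $H$ the stabilizer of a generic point of $\M(G)$.
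\end{thm}

Condition (3) covers groups with metrizable universal minimal flow ($G/H$ is precompact), locally compact groups ($H$ is trivial), and $\Homeo(K)$ ($H$ is open and normal). Condition (1) mentions only the topology of $\M(G)$. One consequence is a converse to Iyer's theorem: $\M(G)$ is homeomorphic to $\M(\Homeo(K))$ if and only if $G$ has an open, normal, extremely amenable subgroup of infinite index (Corollary \ref{corknaster}).

We now compare these results with earlier work. Theorem \ref{thmA}(i) was known when $\M(G)$ is metrizable, by work of Melleray, Nguyen Van Th\'e, and Tsankov \cite{mnt}, Zucker \cite{zucker}, and Ben Yaacov, Melleray, and Tsankov \cite{bymt}. Zucker \cite{zuckermhp} extended this to the case where $\M(G)$ has a comeager orbit. For locally compact groups it follows from Veech's theorem that the action is free \cite{veech}. Theorem \ref{thmA}(ii) is known for discrete groups, where it holds at every point \cite{bkko}. For locally compact groups the same argument gives relative amenability in the sense of Caprace and Monod \cite{cm}, an a priori weaker property.

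Interest in non-metrizable universal minimal flows has grown with the supply of examples. They occur for homeomorphism groups of manifolds \cite{gtz} and of pseudo-solenoids \cite{bork,iyer2}, for $\omega$-categorical structures \cite{bhjn,ehn}, and even for finitely bounded homogeneous structures \cite{bhk}. These structures have no precompact homogeneous Ramsey expansion. Theorem \ref{thmA} shows what survives of the Kechris--Pestov--Todorcevic picture \cite{kpt} once homogeneity of the expansion is dropped: every countable structure has an expansion with extremely amenable automorphism group whose orbit closure is a minimal flow (Corollary \ref{corexpansion}). A related result for first-order theories is Hrushovski's canonical Ramsey expansion \cite{hrushovski}.

The proof of Theorem \ref{thmA} glues together colorings of many different stabilizers. If a non-meager set of stabilizers is not extremely amenable, then by Baire category they fail in a uniform way on an open set. Classifiability lets us cut a generic orbit, inside a smaller open set, into small pieces that are uniformly far apart. We color each piece using the stabilizer of one of its points, and obtain a single uniformly continuous coloring of $G$ that contradicts universality. Our other main tool is the metric on $\M(G)$ introduced in \cite{bymt} and developed in \cite{zuckermhp}.

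Section \ref{secback} contains background. In Section \ref{secmodel} we show that generic stabilizers can be read off from a metrizable factor. Section \ref{secgran} cuts orbits into pieces. Theorem \ref{thmA} is proved in Section \ref{secmain} and Theorem \ref{thmB} in Section \ref{seclocal}. The counterexample is in Section \ref{secremarks}.

\section{Background on minimal flows}\label{secback}

Throughout, $G$ is a Polish group, $\Gamma$ is a countable dense subgroup, and $d\leq 1$ is a compatible right-invariant metric. Put $|g|=d(g,1)$ and $U_\eps=\{g:|g|<\eps\}$. Then $d(g,h)=|gh^{-1}|$, $|g^{-1}|=|g|$, and $|gh|\leq|g|+|h|$. For points of a $G$-space, write $G_x$ for the stabilizer of $x$ and
\[\rho(x,y)=\inf\{|u|: ux=y\},\]
with $\inf\emptyset=\infty$. On an orbit $Gx\cong G/G_x$ this is the quotient metric. So $G/H$ is uniformly locally precompact exactly when there is $r>0$ with the following property: for every $\delta>0$ there is $N$ such that no $\rho$-ball of radius $r$ contains more than $N$ points at pairwise distances greater than $\delta$.

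A \emph{$G$-flow} is a continuous action on a nonempty compact Hausdorff space, and it is \emph{minimal} if all orbits are dense. The flow $\M(G)$ is minimal, maps onto every minimal flow, and has only invertible endomorphisms \cite{pestovbook}. A \emph{boundary} is a minimal flow in which the orbit closure of every probability measure contains a point mass. The \emph{Furstenberg boundary} $\B(G)$ is the boundary that maps onto all others. Every affine flow contains a boundary, and the only continuous equivariant map from a boundary to its space of probability measures is $z\mapsto\delta_z$ (see \cite{glasner}).

If $\pi:Z\to X$ is a factor map of minimal flows, then preimages of meager sets are meager. Indeed, if $N$ is closed and $\pi^{-1}(N)$ has interior, then finitely many translates of $N$ cover $X$, so $N$ has interior.

The \emph{Samuel compactification} $S(Y)$ of a metric space $Y$ is the spectrum of the algebra of bounded uniformly continuous functions. Bounded Lipschitz functions are dense in this algebra. A Lipschitz function from a subset of $Y$ to $[0,1]$ extends to one on $Y$ with the same constant. It follows that the closure in $S(Y)$ of a subset $Y'$ is $S(Y')$. Both $S(G)$ and $S(G/H)$ are $G$-flows. For a point $z_0$ of any flow, the map $g\mapsto gz_0$ extends to a continuous equivariant map $p\mapsto pz_0$ on $S(G)$.

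\emph{Until the end of Section \ref{secmain}, $Z$ denotes either $\M(G)$ or $\B(G)$.} The next lemma is standard.

\begin{lem}\label{lemmu}
For each $z_0\in Z$ there is a continuous equivariant map $z\mapsto\mu_z$ from $Z$ to the probability measures on $S(G)$ with this property: if $A\subseteq Z$ is open and $z\in A$, then $\mu_z$ is supported on the closure of $\{g\in G:gz_0\in A\}$. If $Z=\M(G)$, every $\mu_z$ can be taken to be a point mass.
\end{lem}

\begin{proof}
By universality there is a continuous equivariant map $z\mapsto \mu_z$, with point masses as values when $Z=\M(G)$. The image of $\mu_z$ under $p\mapsto pz_0$ is $\delta_z$. For $\B(G)$ this is automatic, and for $\M(G)$ it holds after composing with an automorphism. So $\mu_z$ is concentrated on the open set $\{p:pz_0\in A\}$, in which the points of $G$ are dense.
\end{proof}

Let $\LL$ be the set of continuous $f:Z\to[0,1]$ such that $|f(gz)-f(z)|\leq|g|$ for all $g$ and $z$. Following \cite{bymt,zuckermhp}, put
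\[\partial(x,y)=\sup_{f\in\LL}|f(x)-f(y)|.\]
This function is lower semicontinuous on $Z\times Z$, and $\partial\leq\rho$. We include the proof of its basic properties.

\begin{lem}\label{lempartial}
Let $0<\eps\leq1$.
\begin{enumerate}[(i)]
\item If $A,B\subseteq Z$ are open and $U_\eps A\cap B=\emptyset$, then $\overline A\cap\overline B=\emptyset$ and $\partial\geq\eps$ on $A\times B$.
\item If $\partial(x,y)>\eps$, there are open $A\ni x$ and $B\ni y$ with $U_\eps A\cap B=\emptyset$.
\item $\partial$ is a metric, and each $g\in G$ acts $\partial$-uniformly continuously.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $z_0$. The sets $\{g:gz_0\in A\}$ and $\{g:gz_0\in B\}$ are at distance at least $\eps$, so some $1$-Lipschitz $\phi:G\to[0,1]$ is $0$ on the first and $\eps$ on the second. By Lemma \ref{lemmu}, the function $z\mapsto\int\phi\,d\mu_z$ lies in $\LL$, is $0$ on $A$, and is $\eps$ on $B$.

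(ii) Take $f\in\LL$ with $|f(x)-f(y)|>\eps$, and neighborhoods on which this inequality persists.

(iii) Distinct points have neighborhoods as in (i) for some $\eps$, so $\partial$ is a metric. If $\eps'\leq 1$ and $gU_{\eps'}g^{-1}\subseteq U_\eps$, then by (ii) and (i), $\partial(gx,gy)>\eps$ implies $\partial(x,y)\geq\eps'$.
\end{proof}

\section{A metrizable model for generic stabilizers}\label{secmodel}

Say that \emph{stabilizers vary continuously} on a subset $X_0$ of a flow if $x\mapsto d(g,G_x)$ is a continuous function on $X_0$ for every $g\in G$. In that case, if $x_\alpha\to x$ in $X_0$ and $h\in G_x$, there are $h_\alpha\in G_{x_\alpha}$ with $h_\alpha\to h$.

In a metrizable flow, stabilizers vary continuously on a comeager set. To see this, note that the sets $\{x:d(g,G_x)<r\}$ are analytic. So the functions $x\mapsto d(g,G_x)$ for $g\in\Gamma$ are Baire measurable, and their restrictions to a common comeager set are continuous. The functions for the other $g\in G$ are uniform limits of these.

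\begin{lem}\label{lemmodel}
There is a metrizable factor $\pi:Z\to X$ such that $G_z=G_{\pi(z)}$ for generic $z\in Z$. In particular, stabilizers vary continuously on a comeager subset of $Z$.
\end{lem}

\begin{proof}
For $a\in\Gamma$ and rational $r>0$, consider the open set
\[O_{a,r}=\{z:\partial(az,z)>r\}=\bigcup_{f\in\LL}\{z:|f(az)-f(z)|>r\}.\]
As $Z$ is separable, countably many of the sets on the right have a union $O'_{a,r}$ that is dense in $O_{a,r}$. Let $\LL_0$ be the countable set of all functions used, over all $a$ and $r$. The closed unital algebra generated by the $\Gamma$-translates of $\LL_0$ is separable and $G$-invariant. Let $\pi:Z\to X$ be the corresponding factor.

Suppose $z$ lies in none of the nowhere dense sets $O_{a,r}\setminus O'_{a,r}$, and let $g\notin G_z$. Choose a rational $r>0$ with $\partial(gz,z)>2r$, and $a\in\Gamma$ with $d(a,g)<r$. Then $z\in O_{a,r}$, so $|f(az)-f(z)|>r$ for some $f\in\LL_0$. Since $|f(az)-f(gz)|<r$, we get $f(gz)\neq f(z)$. Thus $g\notin G_{\pi(z)}$.
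\end{proof}

The next proposition tells us how to recognize such a model. It holds for every Polish group.

\begin{prop}\label{propunique}
Let $\pi:\M(G)\to X$ be a metrizable factor in which generic stabilizers are extremely amenable. Then for generic $x\in X$, every $z\in\pi^{-1}(x)$ has $G_z=G_x$.
\end{prop}

\begin{proof}
Take a $\Gamma$-invariant comeager $X_0\subseteq X$ on which stabilizers are extremely amenable and vary continuously. The set $D=\{z\in\pi^{-1}(X_0):G_z=G_{\pi(z)}\}$ is nonempty, since each fiber $\pi^{-1}(x)$ is a $G_x$-flow. It is $\Gamma$-invariant, hence dense. Let $z\in\pi^{-1}(X_0)$ and $h\in G_{\pi(z)}$. Choose a net $z_\alpha\to z$ in $D$, and $h_\alpha\in G_{\pi(z_\alpha)}$ with $h_\alpha\to h$. Then $hz=\lim h_\alpha z_\alpha=z$.
\end{proof}

\section{Granular flows}\label{secgran}

Both main theorems pass through the following property.

\begin{definition}
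A subset $B$ of a flow is \emph{$\eps$-granular} if there are $\delta>0$ and an equivalence relation $\sim$ on $B$ such that for all $x,y\in B$,
\[\rho(x,y)<\delta\implies x\sim y\implies\rho(x,y)<\eps.\]
We call the classes \emph{grains} and $\delta$ a \emph{gap}. A flow is \emph{granular} if for every $\eps>0$, every nonempty open set contains a nonempty open set in which some $\eps$-granular set is comeager.
\end{definition}

If $G$ is a closed subgroup of $S_\infty$, every flow is granular: take as grains the orbits of an open subgroup contained in $U_\eps$. A reader interested only in that case can skip to Section \ref{secmain}.

\begin{prop}\label{propgran}
If $G$ is orbit-classifiable, then $Z$ is granular.
\end{prop}

\begin{proof}
Let $\pi:Z\to X$ be as in Lemma \ref{lemmodel}, let $X_0$ and $\theta$ be as in \eqref{eqclass}, and fix $\eps>0$. Let $V_n\leq S_\infty$ be the pointwise stabilizer of $\{0,\ldots,n-1\}$. Write $x\sim_nx'$ if $x,x'\in X_0$ and $\theta(x')\in V_n\theta(x)$. We write $\forall^*$ for ``for comeager many,'' and refer to \cite{kechris} for the descriptive set theory used. We will find sets on which $\sim_n$-classes are small, and then sets on which they are far apart.

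By the Jankov--von Neumann theorem there is a $\sigma(\mathbf{\Sigma}^1_1)$-measurable map $\lambda:S_\infty\theta(X_0)\to X_0$ with $\theta(\lambda(y))\in S_\infty y$. So $\lambda(\tau\theta(x))\in Gx$ for all $x\in X_0$ and $\tau\in S_\infty$. For $a\in\Gamma$, $n\in\N$, and $\sigma$ in a fixed countable dense subset of $S_\infty$, put
\[P(a,\sigma,n)=\{x\in X_0:\forall^*v\in V_n\ \ \lambda(\sigma v\theta(x))\in aU_\eps x\}.\]
The condition on $(x,v)$ defines the preimage of an analytic set under a Baire measurable map. It has the Baire property, since that property is preserved by the Souslin operation. By Kuratowski--Ulam, $P(a,\sigma,n)$ has the Baire property.

These sets cover $X_0$. Indeed, for fixed $x$ the countably many sets $\{\tau:\lambda(\tau\theta(x))\in aU_\eps x\}$ have the Baire property and cover $S_\infty$, so one of them is comeager in some $\sigma V_n$. Now suppose $x,x'\in P(a,\sigma,n)$ and $\theta(x')=w\theta(x)$ with $w\in V_n$. For generic $v\in V_n$, the point $\lambda(\sigma vw\theta(x))$ lies in both $aU_\eps x$ and $aU_\eps x'$. Hence
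\begin{equation}\label{eqsmall}
x\sim_nx'\implies\rho(x,x')<2\eps\qquad(x,x'\in P(a,\sigma,n)).
\end{equation}

Next, for rational $\delta>0$ put
\[Q(n,\delta)=\{x\in X_0:\forall^*u\in U_{2\delta}\ \ ux\sim_nx\},\qquad Q(n)=\bigcup_\delta Q(n,\delta).\]
These sets also have the Baire property. That $Q(n)$ is comeager is Hjorth's orbit continuity lemma \cite{hjorth}, whose proof we recall. For generic $x$, the set $\{g:gx\in X_0\}$ is comeager. Since $V_n$ has countable index, the $\sim_n$-class of $gx$ divides this set into countably many analytic pieces. A generic $g$ lies in a piece that is comeager in a neighborhood of $g$, which means that $gx\in Q(n)$. By Kuratowski--Ulam there is $g$ such that $gx\in Q(n)$ for generic $x$. So $Q(n)$ is comeager.

Suppose $x$ and $x'=ux$ lie in $Q(n,\delta)$, with $|u|<\delta$. For generic $w\in U_\delta$ we have $x'\sim_nwx'=wux\sim_nx$. Hence
\begin{equation}\label{eqfar}
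\rho(x,x')<\delta\implies x\sim_nx'\qquad(x,x'\in Q(n,\delta)).
\end{equation}

By \eqref{eqsmall} and \eqref{eqfar}, the countably many sets $B=P(a,\sigma,n)\cap Q(n,\delta)$ are $2\eps$-granular, and their union is comeager. Lift each to $B'=\{z\in\pi^{-1}(B):G_z=G_{\pi(z)}\}$. Declare $z\sim z'$ when $z'\in Gz$ and $\pi(z)\sim_n\pi(z')$. The map $\pi$ preserves $\rho$ on each orbit meeting $B'$, so $B'$ is $2\eps$-granular. The sets $B'$ have the Baire property and comeager union. So inside any nonempty open set, one of them is comeager in a smaller nonempty open set.
\end{proof}

\section{The main theorem}\label{secmain}

In this section we prove the following statement, from which Theorem \ref{thmA} follows at once by Proposition \ref{propgran}.

\begin{thm}\label{thmgran}
Let $G$ be a Polish group. If $\M(G)$ is granular, its generic stabilizers are extremely amenable. If $\B(G)$ is granular, its generic stabilizers are amenable. In each case the same holds in some metrizable factor.
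\end{thm}

\subsection{Witnesses}
We treat the two cases together. If $Z=\M(G)$, call a closed subgroup \emph{bad} if it is not extremely amenable, and let $\Lambda_i\,t_i$ denote the maximum of real numbers $t_1,\ldots,t_k$. If $Z=\B(G)$, call a closed subgroup \emph{bad} if it is not amenable, and let $\Lambda_i\,t_i$ denote their average. In both cases, changing each $t_i$ by at most $c$ changes $\Lambda_i\,t_i$ by at most $c$.

For $\bar a=(a_1,\ldots,a_k)\in\Gamma^k$ and rational $\eta>0$, say that a closed subgroup $H$ is \emph{$(\bar a,\eta)$-bad} if $d(a_i,H)\leq\eta$ for all $i$, and there are $1$-Lipschitz functions $\phi_1,\ldots,\phi_k:G\to[0,1]$ with
\begin{equation}\label{eqbad}
\Lambda_i\bigl(\phi_i(a_ih)-\phi_i(h)\bigr)\geq6\eta\qquad\textrm{for all }h\in H.
\end{equation}
We call the $\phi_i$ \emph{witnesses}. The next lemma is a form of the usual criteria for extreme amenability and amenability (compare \cite{pestovbook}).

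\begin{lem}\label{lemwitness}
Every bad subgroup $H$ is $(\bar a,\eta)$-bad for some $\bar a$ and $\eta$.
\end{lem}

\begin{proof}
We first find $h_i\in H$ and bounded uniformly continuous functions $\phi_i$ on $(H,d)$ with
\begin{equation}\label{eqinf}
\inf_{h\in H}\Lambda_i\bigl(\phi_i(h_ih)-\phi_i(h)\bigr)>0.
\end{equation}
In the first case, let $Y$ be an $H$-flow with no fixed point. By compactness there are finitely many $h_i\in H$ and $f_i\in C(Y)$ with $\max_i(f_i(h_iy)-f_i(y))>1$ for all $y$. Put $\phi_i(h)=f_i(hy_0)$ for some $y_0\in Y$.

In the second case, suppose \eqref{eqinf} cannot be arranged. Then every function in the linear span of the functions $h\mapsto\phi(h'h)-\phi(h)$ has nonnegative supremum. By Hahn--Banach, some linear functional dominated by the supremum vanishes on this span. It is an invariant mean, so $H$ is amenable, a contradiction.

Now approximate the $\phi_i$ uniformly by Lipschitz functions, multiply by a common small constant, add constants, and extend to $G$. We may thus assume that they are $1$-Lipschitz maps $G\to[0,1]$. Take a rational $\eta>0$ such that the infimum in \eqref{eqinf} is at least $7\eta$, and take $a_i\in\Gamma$ with $d(a_i,h_i)<\eta$. Right-invariance of $d$ gives \eqref{eqbad}.
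\end{proof}

\begin{lem}\label{lemclosed}
If stabilizers vary continuously on a subset $X_0$ of a flow, then $\{x\in X_0:G_x\textrm{ is }(\bar a,\eta)\textrm{-bad}\}$ is closed in $X_0$.
\end{lem}

\begin{proof}
Let $x_\alpha\to x$ in $X_0$, with witnesses $\phi_i^\alpha$ for $G_{x_\alpha}$. Clearly $d(a_i,G_x)\leq\eta$. Along a subnet, the $\phi_i^\alpha$ converge pointwise to $1$-Lipschitz functions $\phi_i$. Given $h\in G_x$, choose $h_\alpha\in G_{x_\alpha}$ with $h_\alpha\to h$. Then $\phi_i^\alpha(a_ih_\alpha)\to\phi_i(a_ih)$ and $\phi_i^\alpha(h_\alpha)\to\phi_i(h)$, so \eqref{eqbad} passes to the limit.
\end{proof}

\subsection{The proof of Theorem \ref{thmgran}}

\begin{proof}[Proof of Theorem \ref{thmgran}]
Let $\pi:Z\to X$ be as in Lemma \ref{lemmodel}, and let $X_0\subseteq X$ be a comeager set on which stabilizers vary continuously. They also vary continuously on the comeager set $Z_0=\{z\in\pi^{-1}(X_0):G_z=G_{\pi(z)}\}$. It is enough to show that the points of $X_0$ with bad stabilizer form a meager set.

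Suppose not. There are only countably many pairs $(\bar a,\eta)$. By Lemmas \ref{lemwitness} and \ref{lemclosed}, one pair works for all points of $X_0$ in some nonempty open set. Taking the preimage, we get a nonempty open $A\subseteq Z$ such that $G_z$ is $(\bar a,\eta)$-bad for all $z\in A\cap Z_0$.

Choose $0<\eps\leq\eta$ with $a_iU_\eps a_i^{-1}\subseteq U_\eta$ for all $i$. After shrinking $A$, there is an $\eps$-granular set $B\subseteq A\cap Z_0$ that is comeager in $A$. Let $\delta\leq1$ be a gap for $B$. Choose $z_0\in Z$ such that $\Gamma z_0$ avoids the meager set $A\setminus B$. Then $D=\{g:gz_0\in B\}$ is dense in the open set $\{g:gz_0\in A\}$.

For each grain $C$ that meets $Gz_0$, pick a point $z_C=g_Cz_0$ of $C$ and witnesses $\phi_1^C,\ldots,\phi^C_k$ for $G_{z_C}$. Define $\Phi_i:D\to[0,1]$ by
\[\Phi_i(g)=\phi_i^C(gg_C^{-1})\qquad\textrm{when }gz_0\in C.\]
This function is $1$-Lipschitz on each set $\{g:gz_0\in C\}$, and distinct such sets are at distance at least $\delta$. So $\Phi_i$ is $\delta^{-1}$-Lipschitz. Extend it to a $\delta^{-1}$-Lipschitz function $G\to[0,1]$.

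\begin{claim}\label{claimglue}
Let $y=gz_0\in B$, and let $h_i'\in G_y$ satisfy $d(h_i',a_i)<2\eta$ for all $i$. Then
\[\Lambda_i\bigl(\Phi_i(h_i'g)-\Phi_i(g)\bigr)\geq2\eta.\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claimglue}]
Let $C$ be the grain of $y$, and write $y=uz_C$ with $|u|<\eps$. Then $gg_C^{-1}=uh$ for some $h\in G_{z_C}$. Since $h_i'gz_0=y$, we have
\[\Phi_i(g)=\phi_i^C(uh)\qquad\textrm{and}\qquad\Phi_i(h_i'g)=\phi_i^C(h_i'uh).\]
Now $d(uh,h)<\eta$, and
\[d(h_i'uh,a_ih)\leq d(h_i',a_i)+|a_iua_i^{-1}|<3\eta.\]
The claim follows from \eqref{eqbad} for $G_{z_C}$.
\end{proof}

Fix $z\in B$ and $h_i\in G_z$ with $d(h_i,a_i)<2\eta$. Put
\[\Psi(g)=\Lambda_i\bigl(\Phi_i(h_ig)-\Phi_i(g)\bigr).\]
Stabilizers vary continuously on $B$. So $z$ has an open neighborhood $A'\subseteq A$ such that for each $y\in A'\cap B$ there are $h_i'\in G_y$ with $d(h_i',h_i)<\delta\eta$ and $d(h_i',a_i)<2\eta$. For these, $|\Phi_i(h_i'g)-\Phi_i(h_ig)|<\eta$ for every $g$. By the claim, $\Psi(g)\geq\eta$ whenever $gz_0\in A'\cap B$. By density of $D$, the same holds whenever $gz_0\in A'$.

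Let $\mu_z$ be given by Lemma \ref{lemmu} for the base point $z_0$. We have just shown that $\Psi\geq\eta$ on the support of $\mu_z$. Integration against $\mu_z$ commutes with $\Lambda$, because either $\mu_z$ is a point mass or $\Lambda$ is linear. Also $h_i\mu_z=\mu_{h_iz}=\mu_z$. Therefore
\[\eta\leq\int\Psi\,d\mu_z=\Lambda_i\left(\int\Phi_i\,d(h_i\mu_z)-\int\Phi_i\,d\mu_z\right)=0,\]
a contradiction.
\end{proof}

\subsection{Consequences}

The relational expansions of a countable structure $\mathbf M$ in a fixed countable language form a metrizable $\aut(\mathbf M)$-flow. Minimality of an orbit closure in this flow is the dynamical form of the expansion property.

\begin{cor}\label{corexpansion}
Every countable structure $\mathbf M$ has an expansion $\mathbf M^*$, by at most one relation of each arity, such that $\aut(\mathbf M^*)$ is extremely amenable and the orbit closure of $\mathbf M^*$ is a minimal $\aut(\mathbf M)$-flow.
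\end{cor}

\begin{proof}
Let $G=\aut(\mathbf M)$, and let $\pi:\M(G)\to X$ be as in Lemma \ref{lemmodel}. The space $\M(G)$ is zero-dimensional, since $S(G)$ is. So countably many clopen sets $W_j$ separate all pairs of points with different images in $X$. Each $W_j$ is invariant under the stabilizer of a finite tuple $c_j$, and we may take these tuples to have distinct lengths. For $z\in\M(G)$, expand $\mathbf M$ to $\mathbf M^z$ by the relations $R_j=\{g^{-1}c_j:gz\in W_j\}$. The map $z\mapsto\mathbf M^z$ is continuous and equivariant, so its image is minimal. Since $c_j\in R_j$ exactly when $z\in W_j$, we have $G_z\subseteq\aut(\mathbf M^z)\subseteq G_{\pi(z)}$. Take $z$ generic.
\end{proof}

Next is a generic form of Veech's theorem beyond locally compact groups. It applies to all solvable closed subgroups of $S_\infty$, since solvable Polish groups have complete left-invariant metrics \cite{hs}.

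\begin{cor}
Let $G$ be a closed subgroup of $S_\infty$ with a compatible complete left-invariant metric. Then a generic point of $\M(G)$ has trivial stabilizer.
\end{cor}

\begin{proof}
By Theorem \ref{thmA}, it suffices to show that a closed extremely amenable $H\leq G$ is trivial. Suppose $H$ moves $b\in\N$. Let $H_n$ be the pointwise stabilizer of $\{0,\ldots,n-1\}$ in $H$. Open subgroups of extremely amenable groups are extremely amenable \cite{bpt}, so $H_n$ has no proper open normal subgroup.

We choose $h_n\in H$ such that $H_n$ moves $h_n^{-1}b$, starting with $h_0=1$. Given $h_n$, the kernel of the action of $H_n$ on the orbit of $h_n^{-1}b$ is proper and normal, so it does not contain $H_{n+1}$. Thus there is $v\in H_n$ such that $H_{n+1}$ moves $v^{-1}h_n^{-1}b$. Put $h_{n+1}=h_nv$. The sequence $(h_n)$ is left Cauchy. It does not converge, because $h_n^{-1}b\geq n$. This contradicts completeness.
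\end{proof}

A \emph{uniformly recurrent subgroup} of a locally compact group is a minimal subflow of its Chabauty space of closed subgroups, under conjugation. For discrete groups, the next statement is due to Kennedy \cite{kennedy}.

\begin{cor}
A locally compact Polish group $G$ acts freely on $\B(G)$ if and only if no nontrivial closed amenable subgroup belongs to a uniformly recurrent subgroup.
\end{cor}

\begin{proof}
Le Boudec and Tsankov \cite{lbt} proved that $z\mapsto G_z$ is Chabauty continuous on $\B(G)$. So its image is a uniformly recurrent subgroup. If the action is not free, all members of the image are nontrivial, and some are amenable by Theorem \ref{thmA}(ii).

Conversely, suppose a nontrivial amenable $H$ belongs to a uniformly recurrent subgroup. It fixes a probability measure $\nu$ on $\B(G)$. Choose a net with $g_\alpha\nu\to\delta_z$ and $g_\alpha Hg_\alpha^{-1}\to H'$. Then $H'$ fixes $z$, and $H'$ is nontrivial by minimality.
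\end{proof}

\section{Locally precompact quotients}\label{seclocal}

In this section $G$ is any Polish group and $\partial$ is the metric on $\M(G)$. We prove Theorem \ref{thmB}. The work lies in showing that (1) implies (3).

\subsection{From the topology to the metric}

\begin{lem}\label{lembounded}
Assume (1) of Theorem \ref{thmB}. Then there is $0<r\leq1$ with the following property:
\begin{enumerate}
\item[$(*)$] for every $\delta>0$ there is $N$ such that no set $U_rz$, $z\in\M(G)$, contains more than $N$ points at pairwise $\partial$-distances greater than $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(e,q):W\to\beta\N\times[0,1]^\N$ be an embedding of a nonempty open set. Choose a nonempty open $W_0$ and $n_0$ with $U_{1/n_0}W_0\subseteq W$. Convergent sequences in $\beta\N$ are eventually constant. So the relatively closed sets
\[\{z\in W_0:e(uz)=e(z)\textrm{ for all }u\in U_{1/n}\},\qquad n\geq n_0,\]
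cover $W_0$, and one of them has interior. Replacing $W$ by that interior, we get $0<\eps\leq 1$ such that
\begin{equation}\label{eqe}
e(uz)=e(z)\quad\textrm{whenever }z,uz\in W\textrm{ and }|u|<\eps.
\end{equation}
Choose a compact $L\subseteq W$, a nonempty open $W'$, and $0<r'\leq\eps$ with $U_{r'}W'\subseteq L$. Fix a compatible metric on $[0,1]^\N$.

\begin{claim}\label{claimfiber}
For every $0<\delta\leq\eps$ there is $\kappa>0$ such that $\partial(x,y)\leq\delta$ whenever $x,y\in L$, $e(x)=e(y)$, and $q(x),q(y)$ are within $\kappa$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimfiber}]
Otherwise there are $x_n,y_n\in L$ with $e(x_n)=e(y_n)=t_n$ and $\partial(x_n,y_n)>\delta$, such that the distance from $q(x_n)$ to $q(y_n)$ tends to $0$. After passing to a subsequence, either the $t_n$ have pairwise disjoint open neighborhoods $O_n$, or they are all equal.

In the first case, choose open $A_n\ni x_n$ and $B_n\ni y_n$ inside $e^{-1}(O_n)$ with $U_\delta A_n\cap B_n=\emptyset$. By \eqref{eqe}, also $U_\delta A_n\cap B_m=\emptyset$ for $m\neq n$. By Lemma \ref{lempartial}, $\bigcup A_n$ and $\bigcup B_n$ have disjoint closures. But the limits of $(x_n)$ and $(y_n)$ along a free ultrafilter lie in $L$ and have the same image under $(e,q)$, so they coincide.

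In the second case we argue as in \cite{bymt}. All the points lie in one compact metrizable set, so we may assume that $x_n$ and $y_n$ converge to a common point $z$. Choose $z_n\in\{x_n,y_n\}$ with $\partial(z_n,z)>\delta/2$. Passing to a subsequence, we find recursively open sets $A_n\ni z_n$ and $B_n\ni z$ with $U_{\delta/2}A_n\cap B_n=\emptyset$ and $A_{n+1}\cup B_{n+1}\subseteq B_n$. By Lemma \ref{lempartial}, $\bigcup A_{2n}$ and $\bigcup A_{2n+1}$ have disjoint closures. But both closures contain $z$.
\end{proof}

For $z\in W'$, the set $U_{r'}z$ lies in $L$ and in one fiber of $e$. By the claim and compactness of $[0,1]^\N$, the bound in $(*)$ holds for these sets. By minimality, $\M(G)=\bigcup_j g_jW'$ for finitely many $g_j$. Choose $r$ with $U_r\subseteq g_jU_{r'}g_j^{-1}$ for all $j$. Then $U_rg_jz\subseteq g_jU_{r'}z$, and $(*)$ follows from Lemma \ref{lempartial}(iii).
\end{proof}

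\subsection{Generic orbits}
Fix $r$ satisfying $(*)$.

\begin{lem}\label{lemnet}
Let $0<s\leq r$ and $\delta>0$. Every nonempty open $O\subseteq\M(G)$ contains a nonempty open $A$ such that:
\begin{enumerate}[(i)]
\item if $x,y\in A$ and $\rho(x,y)<s$, then $\partial(x,y)\leq\delta$;
\item if $x\in A$, $y\in\M(G)$, and $\partial(x,y)<s$, then $\partial(ux,y)\leq\delta$ for some $u\in U_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $z\in O$ and $u_1=1,u_2,\ldots,u_m\in U_s$ such that the points $u_iz$ are at pairwise $\partial$-distances greater than $\delta$, with $m$ as large as possible. This can be done by $(*)$. By lower semicontinuity, $z$ has an open neighborhood $A\subseteq O$ such that
\begin{equation}\label{eqsep}
\partial(u_ix,u_jy)>\delta\qquad(x,y\in A,\ i\neq j).
\end{equation}
By maximality of $m$, for $x\in A$ each point of $U_sx$ is at $\partial$-distance at most $\delta$ from some $u_ix$. If that point lies in $A$, then \eqref{eqsep} forces $i=1$. This proves (i).

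For (ii), suppose $\partial(u_ix,y)>\delta$ for all $i$. These inequalities persist on open neighborhoods $A'\subseteq A$ of $x$ and $B'$ of $y$. By the previous paragraph, $U_sA'\cap B'=\emptyset$. So $\partial(x,y)\geq s$ by Lemma \ref{lempartial}.
\end{proof}

\begin{lem}\label{lemisom}
There is a $\Gamma$-invariant comeager $\Omega\subseteq\M(G)$ such that $\rho(x,y)=\partial(x,y)$ whenever $x,y\in\Omega$ and $\partial(x,y)<r$.
\end{lem}

\begin{proof}
For rational $s$ and $\delta$, the union of all sets $A$ as in Lemma \ref{lemnet} is open and dense. Let $\Omega$ be the intersection of all $\Gamma$-translates of these unions. By Lemma \ref{lemnet}(ii) and density of $\Gamma$,
\begin{equation}\label{eqapprox}
x\in\Omega\textrm{ and }\partial(x,y)<s\leq r\implies y\textrm{ is in the $\partial$-closure of }(U_s\cap\Gamma)x.
\end{equation}

We finish with a back-and-forth argument of the kind used for Effros' theorem. The metric $d^*(g,h)=d(g,h)+d(g^{-1},h^{-1})$ on $G$ is complete. Let $x,y\in\Omega$ with $\partial(x,y)<s\leq r$, and let $\tau>0$. For $g\in G$ and $n\in\N$, choose $0<\beta_n(g)\leq\min(r,2^{-n})$ such that $d^*(ug,g)<2^{-n}\tau$ whenever $|u|<\beta_n(g)$. We construct $g_n,h_n\in\Gamma$ with
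\[\partial(g_nx,h_ny)<\beta_n(h_n).\]
Let $h_0=1$, and choose $g_0\in U_s\cap\Gamma$ by \eqref{eqapprox}. Given $g_n$ and $h_n$, apply \eqref{eqapprox} at $h_ny$ to find $h_{n+1}\in U_{\beta_n(h_n)}h_n\cap\Gamma$ with $\partial(g_nx,h_{n+1}y)<\beta_n(g_n)$. Then apply it at $g_nx$ to find $g_{n+1}\in U_{\beta_n(g_n)}g_n\cap\Gamma$ with $\partial(g_{n+1}x,h_{n+1}y)<\beta_{n+1}(h_{n+1})$.

Both sequences are $d^*$-Cauchy. Their limits satisfy $|g|\leq s+2\tau$, $|h|\leq2\tau$, and $gx=hy$. So $\rho(x,y)\leq s+4\tau$. As $s$ and $\tau$ were arbitrary, $\rho(x,y)\leq\partial(x,y)$. The reverse inequality always holds.
\end{proof}

\subsection{The proof of Theorem \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmB}]
That (2) implies (1) is trivial.

Assume (1), and take $r$ and $\Omega$ from Lemmas \ref{lembounded} and \ref{lemisom}. Let $z\in\Omega$. On $\Gamma z$ we have $\rho=\partial$ wherever $\partial<r$. The same is true on $Gz$, since $\Gamma z$ is $\rho$-dense in it and $\partial\leq\rho$. By $(*)$, the quotient $G/G_z$ is uniformly locally precompact.

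Next we check that $\M(G)$ is granular. Given $\eps>0$ and a nonempty open set, take $A$ from Lemma \ref{lemnet} with $s=r$ and $\delta=\min(\eps,r)/3$. For $x,y\in A\cap\Omega$, the inequality $\rho(x,y)<r$ implies $\partial(x,y)\leq\delta$, hence $\rho(x,y)\leq\delta$. So $\rho(x,y)<r$ is an equivalence relation on $A\cap\Omega$, and it shows that this set is $\eps$-granular. By Theorem \ref{thmgran}, $G_z$ is extremely amenable for generic $z$. This proves (3) and the last sentence of the theorem.

Finally, assume (3). Since $H$ fixes a point of $\M(G)$, the flow $S(G/H)$ maps onto $\M(G)$. So each of its minimal subflows is isomorphic to $\M(G)$, as observed by Pestov (see \cite{pestovbook}). It therefore suffices to prove (2) with $S(G/H)$ in place of $\M(G)$.

Let $r=8s\leq1$ witness that $G/H$ is uniformly locally precompact. Let $T\subseteq G/H$ be maximal with pairwise distances greater than $s$. It is countable. The graph joining points of $T$ at distance less than $8s$ has bounded degree. So $T=T_1\cup\cdots\cup T_k$, where distinct points of each $T_j$ are at least $8s$ apart. Let $Y_j$ be the union of the open balls of radius $3s$ centered in $T_j$. Every point of $G/H$ is within $s$ of $T$, and the functions $\rho(\cdot,T_j)$ extend continuously to $S(G/H)$. Hence the interiors of the closures $\overline{Y_j}=S(Y_j)$ cover $S(G/H)$.

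In the ball around $t\in T_j$, choose a sequence $(y_{t,i})_{i\in\N}$ whose first $N_n$ terms are $1/n$-dense in that ball, for every $n$. By hypothesis, $N_n$ can be taken independent of $t$. Send a point $y$ of this ball to
\[\bigl(t,(\rho(y,y_{t,i}))_{i\in\N}\bigr)\in T_j\times[0,1]^\N.\]
This map is uniformly continuous, since distinct balls are at least $2s$ apart. If two points of one ball have their first $N_n$ distance coordinates within $1/n$, they are within $3/n$ of each other. So $Y_j$ embeds uniformly in $\N\times[0,1]^\N$, where $\N$ is uniformly discrete. Thus $S(Y_j)$ embeds in $S(\N\times[0,1]^\N)$. By the Arzel\`a--Ascoli theorem, the latter space is $\beta\N\times[0,1]^\N$.
\end{proof}

If $\M(G)$ is metrizable, Claim \ref{claimfiber} applies with $L=\M(G)$ and $e$ constant. Then $\partial$ is totally bounded, so $G/G_z$ is precompact for generic $z$. This recovers the co-precompact extremely amenable subgroup of \cite{bymt}.

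\subsection{Homeomorphism groups of continua}

Iyer \cite{iyer} deduced the shape of $\M(\Homeo(K))$ from the existence of an open, normal, extremely amenable subgroup. The implication can be reversed.

\begin{cor}\label{corknaster}
For a Polish group $G$, the space $\M(G)$ embeds in $\beta\N$ if and only if $G$ has an open, normal, extremely amenable subgroup. It is homeomorphic to $\M(\Homeo(K))$ if and only if there is such a subgroup of infinite index.
\end{cor}

\begin{proof}
An open, normal, extremely amenable $H$ acts trivially on every minimal flow. So $\M(G)=\M(G/H)\subseteq\beta(G/H)$.

Conversely, let $e:\M(G)\to\beta\N$ be an embedding. The first step of the proof of Lemma \ref{lembounded} shows that a neighborhood of the identity fixes a nonempty open set pointwise. Finitely many translates of this set cover $\M(G)$, so the kernel $H$ of the action is open. The discrete group $G/H$ acts freely on $\M(G/H)=\M(G)$. So every stabilizer equals $H$, and $H$ is extremely amenable by Theorem \ref{thmB}.

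The second statement follows from \cite{iyer} and the theorem that all countably infinite discrete groups have homeomorphic universal minimal flows \cite{gtwz}.
\end{proof}

For other familiar continua, no description of this kind is possible.

\begin{cor}
Let $G=\Homeo(Y)$, where $Y$ is the Hilbert cube or a sphere of dimension at least two. Then no nonempty open subset of $\M(G)$ embeds in $\beta\N\times[0,1]^\N$.
\end{cor}

\begin{proof}
Otherwise, let $H$ be as in Theorem \ref{thmB}, with radius $r$ witnessing uniform local precompactness. By \cite{rosendal}, $G=(FU_{r/2})^k$ for some finite $F$ and some $k$. If $E\subseteq G/H$ is totally bounded, then so are $U_{r/2}E$ and $FE$. So $G/H$ is totally bounded, and $\M(G)\subseteq S(G/H)$ is metrizable. This contradicts \cite{gtz}.
\end{proof}

\section{Remarks on the classifiability hypothesis}\label{secremarks}

Theorem \ref{thmA}(i) does not hold for all Polish groups. Concentration of measure can force an element to act trivially on $\M(G)$ even though it lies in no extremely amenable subgroup.

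\begin{prop}\label{propexample}
There is an abelian Polish group $G$ such that every point of $\M(G)$ has a stabilizer of order two.
\end{prop}

\begin{proof}
For $n\geq 1$, let $C_n=(\Z/2\Z)^n$. Let $w_n$ be the normalized Hamming weight on $C_n$ and $\mathbf 1_n$ the all-ones vector. Let $E$ be the Polish group of sequences $(c_n)\in\prod_nC_n$ for which the norm $\sum_nw_n(c_n)$ is finite. The sums of evenly many of the $\mathbf 1_n$ form a discrete subgroup of $E$. Let $G$ be the quotient, with the quotient metric truncated at $1$. All the $\mathbf 1_n$ have the same image $t\in G$, which has order two.

The natural homomorphism $G\to\prod_nC_n/\langle\mathbf 1_n\rangle$ has dense image and kernel $\{0,t\}$. Its target is therefore a minimal flow, and all stabilizers in $\M(G)$ lie in $\{0,t\}$.

Suppose $t$ has no fixed point in $\M(G)$. As in Lemma \ref{lemwitness}, there are $\eta>0$ and $1$-Lipschitz $\phi_1,\ldots,\phi_k:G\to[0,1]$ with $\max_i|\phi_i(g+t)-\phi_i(g)|\geq\eta$ for all $g\in G$. Regard $\phi_i$ as a function on $C_n$ with the uniform measure. Changing one coordinate changes its value by at most $1/n$, so its variance is at most $1/(4n)$. Hence the mean of $|\phi_i(c+\mathbf 1_n)-\phi_i(c)|^2$ is at most $1/n$. This gives $\eta^2\leq k/n$ for all $n$, which is absurd. So $t$ has a fixed point. Its fixed points form a subflow because $G$ is abelian, and thus $t$ fixes all of $\M(G)$.
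\end{proof}

\end{document}
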